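\documentclass[prd,nofootinbib,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lc}[1]{\mathring{#1}}
\newtheorem{result}{Result}

\begin{document}

\title{The Strong Coupling Scale of Non-Flat and Flat Cosmology in \texorpdfstring{$f(T)$}{f(T)} gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
FLRW solutions of $f(T)$ gravity are believed to be strongly coupled because their linear perturbations contain fewer modes than Hamiltonian counting predicts. This comparison does not show whether, or at which amplitude, perturbation theory fails. We prove from the exact field equations that it fails on every cosmological branch with time-dependent $f_T$, at an explicit density contrast. In a closed universe this contrast is $2f_T|\Omega_K|/\Omega_{\rm m}$, where the tetrad of a void becomes singular. In an open universe it is of order $|\Omega_K|^{1/2}$, beyond which gravitational waves can be subject to infinitely many extra constraints. In a flat universe it is zero: a generic decaying linear perturbation is not tangent to any family of exact solutions with bounded torsion perturbation. We also find that the flat limit of the closed linear theory is discontinuous, and that linear modes on one open branch diverge in finite time.
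\end{abstract}

\maketitle

\section{Introduction}

Among the teleparallel modifications of general relativity, $f(T)$ gravity is the one most often applied to cosmology~\cite{review}. Its linear perturbations about a flat Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) background contain no new propagating mode, and matter clusters with the effective Newton constant $G/f_T$~\cite{ZH,IO,GK}. These equations remain the basis of observational tests~\cite{obs1,obs2}. Hamiltonian analyses, however, find three or five degrees of freedom~\cite{LMM,FG,BN}, and the mismatch is usually read as strong coupling.

Bahamonde, Dialektopoulos, Hohmann, Levi Said, Pfeifer and Saridakis~\cite{source} extended the linear analysis to the two curved backgrounds, the open vector branch and the closed axial branch. They found that curvature fixes the pseudo-scalar which is undetermined in flat space, but that no new mode propagates, and they concluded that strong coupling persists. The same count was later obtained with scalar field matter~\cite{HHK} and on Bianchi~I backgrounds~\cite{DD}. Beyond linear order, an extra mode was reported around Minkowski space~\cite{Mink}, while an estimate from the cubic scalar action suggested that flat FLRW can be weakly coupled for some modes~\cite{Hu}. None of these works proves that cosmological perturbation theory fails.

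In this work we take strong coupling in its classical sense: the expansion about the background ceases to produce solutions of the exact equations. We prove that this happens once the density contrast on a surface of constant $T$ is allowed to exceed $|\delta_*|$, where
\begin{equation}\label{eq:scale}
\delta_*=1-\frac{\rho_0(T)}{\bar\rho}\,,\qquad \rho_0(T)=\frac{2Tf_T-f}{2\kappa^2}\,.
\end{equation}
Here $\bar\rho$ is the background density, and $\rho_0(T)$ is the density of a flat universe with the same torsion scalar. The argument does not depend on any count of degrees of freedom.

Our main tool is a reduction of the antisymmetric field equations to one equation for a complex symmetric tensor. The complex variable is modelled on the self-dual formulation of general relativity~\cite{AJS}. The real version of the equation describes generalized Killing, or Cauchy, spinors. From that subject we borrow the relation to divergence-free frames, due to Moroianu and Semmelmann~\cite{MS}, and an ellipticity argument of Flamencourt and Moroianu~\cite{FM}.

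The reduction is carried out in Sec.~\ref{sec:fT}. Sec.~\ref{sec:basic} introduces the backgrounds and a family of exact inhomogeneous initial data. In Sec.~\ref{sec:linear} we revisit the linear theory with dynamical matter. The main results are derived in Sec.~\ref{sec:strong} and discussed in Sec.~\ref{sec:concl}.

\section{\texorpdfstring{$f(T)$}{f(T)} gravity on surfaces of constant torsion scalar}\label{sec:fT}

We use the signature $(-,+,+,+)$ and the action $-\frac{1}{2\kappa^2}\int f(T)\,e\,\dd^4x+S_{\rm m}$, with $\kappa^2=8\pi G$ and matter coupled to the metric only. Tetrads are real and smooth. Write the teleparallel derivative as $\nabla_\mu V^\nu=\lc\nabla_\mu V^\nu+C_\mu{}^\nu{}_\rho V^\rho$, where $C_{\mu\nu\rho}=-C_{\mu\rho\nu}$ is the contortion and circles denote Levi-Civita quantities. With $F=f_T$, the torsion scalar and the field equations~\cite{review} are
\begin{gather}
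T=C_\mu{}^\mu{}_\rho C_\nu{}^{\rho\nu}-C_\nu{}^\mu{}_\rho C_\mu{}^{\rho\nu}\,,\label{eq:T}\\
F\lc G^\mu{}_\nu+\tfrac12(f-FT)\delta^\mu_\nu+\mathcal X^\mu{}_\nu=\kappa^2\Theta^\mu{}_\nu\,,\qquad
\mathcal X^\mu{}_\nu=\left(C_\nu{}^{\mu\rho}+\delta^\mu_\nu C_\sigma{}^{\rho\sigma}-\delta^\rho_\nu C_\sigma{}^{\mu\sigma}\right)\partial_\rho F\,.\label{eq:eom}
\end{gather}
The signs are such that $f=T$ gives Einstein's equations.

Suppose that $\partial_\mu F$ is timelike, as it is near any FLRW solution with $\dot F\neq0$. We choose $t$ so that $T=T(t)$, and call its level surfaces slices. They have unit normal $n$, lapse $N$, metric $h$, Levi-Civita derivative $D$, Einstein tensor $G_{ij}$, scalar curvature $R$ and extrinsic curvature $K_{ij}=\lc\nabla_in_j$. For tensors on a slice we define
\begin{equation}
\langle A,B\rangle=\tr A\,\tr B-A^{ij}B_{ij}\,,\qquad M[A]=(\tr A)h-A\,.
\end{equation}
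Along a slice, the teleparallel connection consists of a boost part $P_i{}^j$ and a rotation part $Q_i{}^j$. Treating $P_i$ and $Q_i$ as vectors, we have for tangent $V$
\begin{equation}\label{eq:PQ}
\nabla_in=P_i\,,\qquad \nabla_iV=D_iV+Q_i\times V+(P_i\cdot V)\,n\,.
\end{equation}
Equivalently, $C_{ijk}=\epsilon_{jlk}Q_i{}^l$ and $C_{ij\rho}n^\rho=-L_{ij}$, where $L=K-P$. Since $\partial_\rho F=-\dot Fn_\rho/N$, it follows that
\begin{equation}
n_\mu\mathcal X^\mu{}_\nu=0\,,\qquad \mathcal X^i{}_\nu n^\nu=-\frac{\dot F}{N}\epsilon^{ilj}Q_{jl}\,,\qquad \mathcal X_{ij}=\frac{\dot F}{N}\left(L_{ji}-h_{ij}\tr L\right).
\end{equation}
The six antisymmetric field equations therefore state that $P$ and $Q$ are symmetric.

The connection~\eqref{eq:PQ} is flat if and only if
\begin{equation}\label{eq:flat}
D_{[i}P_{j]}+Q_{[i}\times P_{j]}=0\,,\qquad [D_i,D_j]V+\left(2D_{[i}Q_{j]}+Q_i\times Q_j-P_i\times P_j\right)\times V=0\,.
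\end{equation}
These are the imaginary and real parts of the flatness condition for the complex connection $D_i+Z_i\times$, where $Z=Q+iP$. Taking duals, we obtain what we call the Lorentz equation,
\begin{equation}\label{eq:lorentz}
G^{kl}+\epsilon^{kij}D_iZ_j{}^l+(\cof Z)^{kl}=0\,,\qquad Z_{ij}=Z_{ji}\,,
\end{equation}
with $(\cof Z)^{kl}=\frac12\epsilon^{kij}\epsilon^{lmn}Z_{im}Z_{jn}$. Its trace is $R=\langle Z,Z\rangle$, that is,
\begin{equation}\label{eq:trace}
R=\langle Q,Q\rangle-\langle P,P\rangle\,,\qquad \langle P,Q\rangle=0\,.
\end{equation}

In Eq.~\eqref{eq:T}, the components $n^\mu C_{\mu\nu\rho}$ multiply only the antisymmetric parts of $P$ and $Q$, and so drop out. The remaining equations are
\begin{subequations}\label{eq:system}
\begin{align}
\langle L,L\rangle-\langle Q,Q\rangle&=T(t)\,,\label{eq:Tcon}\\
F\left(R+\langle K,K\rangle-T\right)&=2\kappa^2(\rho-\rho_0)\,,\label{eq:ham}\\
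F\left(D^iK_{ij}-D_j\tr K\right)&=\kappa^2n^\mu\Theta_{\mu j}\,,\label{eq:mom}\\
F\lc G_{ij}+\tfrac12(f-FT)h_{ij}-\frac{\dot F}{N}M[L]_{ij}&=\kappa^2\Theta_{ij}\,,\label{eq:evol}
\end{align}
\end{subequations}
where $\rho=\Theta_{\mu\nu}n^\mu n^\nu$. Conversely, on simply connected slices a solution of Eqs.~\eqref{eq:lorentz} and~\eqref{eq:system} gives a solution of $f(T)$ gravity, whose tetrad is a parallel frame of~\eqref{eq:PQ} on each slice. Eqs.~\eqref{eq:lorentz} and~\eqref{eq:Tcon}--\eqref{eq:mom} involve a single slice, and we call them the constraints.

\section{Cosmological perturbations: exact ingredients}\label{sec:basic}

\subsection{Cosmologically symmetric backgrounds}

Let $a$ be the scale factor, $H=\dot a/a$ and $u^2$ the curvature parameter. Isotropy requires $Z=(q+is)h$, and Eq.~\eqref{eq:lorentz} gives $(q+is)^2=u^2/a^2$. This reproduces the backgrounds of Ref.~\cite{source}. The vector branch has $q=0$ and $s=\pm|u|/a$, and the flat case has $q=s=0$. The axial branch has $s=0$ and, after a choice of orientation, $q=|u|/a$. With $b=H-s$ and pressure $\bar p$, Eqs.~\eqref{eq:system} become
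\begin{equation}\label{eq:bg}
T=6(b^2-q^2)\,,\qquad \kappa^2(\bar\rho-\rho_0)=6F(q^2+bs)\,,\qquad \frac{u^2}{a^2}-\dot H=\frac\mu3+\nu b\,,
\end{equation}
where $\mu=3\kappa^2(\bar\rho+\bar p)/(2F)$ and $\nu=\dot F/F$.

We assume that $F$ and $H$ are positive and $\nu\neq0$, which implies $b\neq0$. Except in one vacuum example, $\bar\rho$ and $\mu$ are positive too. On the axial branch we take the slices to be three-spheres and assume $T>0$, that is, $|\Omega_K|<1$. In terms of $\Omega_{\rm m}=\kappa^2\bar\rho/(3H^2)$ and $\Omega_K=-u^2/(aH)^2$, the scale~\eqref{eq:scale} is
\begin{equation}\label{eq:scales}
\delta_*=\frac{6F(q^2+bs)}{\kappa^2\bar\rho}=\frac{2F}{\Omega_{\rm m}}\times
\begin{cases}\pm|\Omega_K|^{1/2}-|\Omega_K| & \text{vector branch},\\ |\Omega_K| & \text{axial branch},\\ 0&\text{flat case}.\end{cases}
\end{equation}

\subsection{Spherical perturbations of finite amplitude}\label{ssec:lumps}

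Consider $h=\dd r^2/W(r)^2+r^2\dd\Omega^2$, and let a prime denote $\dd/\dd r$. For any function $z(r)$, define $\mathcal C[z]=\diag((rz)',z,z)$ in the radial orthonormal frame. This tensor satisfies $D_{[i}\mathcal C_{j]k}=0$ and
\begin{equation}\label{eq:CC}
\langle\mathcal C[z],\mathcal C[z]\rangle=\frac{2}{r^2}\left(r^3z^2\right)'.
\end{equation}
If $W^2=1-r^2z^2$, the sectional curvatures of $h$ are $z^2$ and $z(rz)'$. Then $G_{ij}=-(\cof\mathcal C[z])_{ij}$, so $Z=\mathcal C[z]$ solves the Lorentz equation.

Let $\Delta(r)$ be smooth, even and zero for $r\geq r_0$, where $r_0\leq a/(2|u|)$ if $u\neq0$. Take $K=\mathcal C[\theta]$, with
\begin{subequations}\label{eq:lump}
\begin{align}
z&=i\alpha\,,\quad \alpha=s+\frac{\kappa^2\bar\rho\,\Delta}{6Fb}\,,\quad \theta=\alpha+b &&\text{(vector branch, flat case)},\label{eq:lumpvec}\\
z&=q\sqrt{1+\Delta/\delta_*}\,,\quad \theta=\sqrt{z^2+T/6} &&\text{(axial branch)}.\label{eq:lumpax}
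\end{align}
\end{subequations}
By Eq.~\eqref{eq:CC}, these fields solve all the constraints exactly, for a fluid at rest with density
\begin{equation}
\rho=\bar\rho\,(1+\delta)\,,\qquad \delta=\frac{(r^3\Delta)'}{3r^2}\,.
\end{equation}
We call such data a lump. A lump coincides with the background outside $r_0$. Since $\Delta$ is an average of $\delta$, we have $\sup|\Delta|\leq\sup|\delta|$.

Replacing $\Delta$ by $\varepsilon\Delta$ generates the perturbation series of a lump. On both curved branches, the expressions above are holomorphic in $\varepsilon$ for $|\varepsilon|\sup|\Delta|<|\delta_*|$. The series therefore converges for every lump with $\sup|\delta|<|\delta_*|$.

\subsection{Perturbed Lorentz equation}

We also need the response of the tetrad to a metric perturbation $\gamma_{ij}$ about an arbitrary solution. Let $E$ be a member of a complex orthonormal frame with $D_iE=-Z_i\times E$. Contraction shows that $Z$ is symmetric precisely when all three members are divergence-free, and that in this case
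\begin{equation}\label{eq:curlE}
\curl E=M[Z]E\,.
\end{equation}
The most general orthonormal variation of the frame is $\delta E=-\frac12\gamma E+X\times E$. The real and imaginary parts of $X=U+iB$ are a rotation and a boost. Inserting this into $\delta(\dv E)=\dv\delta E+\frac12E\cdot D\tr\gamma=0$ and using Eq.~\eqref{eq:curlE}, we find
\begin{equation}\label{eq:linlor}
\curl X-M[Z]X=\tfrac12\left(\dv\gamma-D\tr\gamma-J[Z]\right),\qquad J[Z]_n=\epsilon_{jmn}\gamma^{ij}Z_i{}^m\,.
\end{equation}
If Eq.~\eqref{eq:linlor} has no solution, no smooth family of exact solutions has $\gamma$ as its first variation.

\section{Cosmological perturbations: linear theory with dynamical matter}\label{sec:linear}

The counting in Ref.~\cite{source} treats the matter perturbations as given sources and assumes that all coefficient matrices have maximal rank. We now let a barotropic fluid with sound speed $c_s$ evolve together with the geometry. Scalar perturbations on the slices of constant $T$ can be written as
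\begin{equation}
N=1+\phi\,,\qquad N_i=\partial_i\chi\,,\qquad h=(1+2\zeta)\bar h\,.
\end{equation}
The Bardeen potentials are $\Phi=\phi+\dot\chi$ and $\Psi=-\zeta-H\chi$. If $v$ is the velocity potential in Newtonian gauge, then $v+\chi$ is the one on our slices. Let $\mathcal O^i{}_j=D^iD_j+u^2a^{-2}\delta^i_j$. On a harmonic of comoving wavenumber $k$ we have $\tr\mathcal O=-\lambda$, with $\lambda=(k^2-3u^2)/a^2$. We take $\lambda>0$. Then
\begin{equation}
\delta G^i{}_j=M[\mathcal O\zeta]^i{}_j\,,\qquad \delta R=4\lambda\zeta\,,\qquad \delta K^i{}_j=A\,\delta^i_j-\mathcal O^i{}_j\chi\,,\qquad A=\dot\zeta-H\phi+\frac{u^2}{a^2}\chi\,.
\end{equation}

The momentum constraint gives $3A=\mu(v+\chi)$. The Hamiltonian constraint then gives $\kappa^2\delta\rho_{\rm c}=-2F\lambda\Psi$ for the comoving density perturbation. The antisymmetric part of Eq.~\eqref{eq:lorentz} requires $\delta Z^i{}_j=\mathcal O^i{}_j(\xi+iy)$ for real $\xi$ and $y$. Its symmetric part and Eq.~\eqref{eq:Tcon} read
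\begin{equation}\label{eq:alg}
(q+is)(\xi+iy)=-\zeta\,,\qquad b\left[\mu(v+\chi)+\lambda(\chi+y)\right]+q\lambda\xi=0\,.
\end{equation}
The trace-free part of Eq.~\eqref{eq:evol}, the momentum constraint combined with Eq.~\eqref{eq:bg}, and the Euler equation yield, respectively,
\begin{equation}\label{eq:lin}
\Phi=\Psi-\nu(\chi+y)\,,\qquad \dot\Psi=-H\Phi-\frac\mu3v+\nu b\chi\,,\qquad \dot v=-\Phi+\frac{3c_s^2\lambda}{\mu}\Psi\,.
\end{equation}
The trace of Eq.~\eqref{eq:evol} and the continuity equation follow from these, because the left-hand side of Eq.~\eqref{eq:eom} is divergence-free whenever it is symmetric~\cite{GG}.

\subsection{Vector branch}

Here $\xi=0$ and $sy=\zeta$. With $\mathcal N=\Psi-bv$, Eqs.~\eqref{eq:alg} become $s(\chi+y)+b(\chi+v)=-\mathcal N$ and $\lambda(\chi+y)+\mu(\chi+v)=0$. Hence
\begin{equation}\label{eq:vecsol}
\chi+y=\frac{\mu\mathcal N}{\mathcal D}\,,\qquad \chi+v=-\frac{\lambda\mathcal N}{\mathcal D}\,,\qquad \mathcal D=b\lambda-s\mu\,.
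\end{equation}
The spectrum of hyperbolic space is $\lambda\geq4s^2$. For $s<0$ the denominator is positive. If instead $0<s<H$ and $\mu>4sb$, which holds for small curvature, it vanishes inside the spectrum at
\begin{equation}\label{eq:res}
k^2=a^2s\mu/b-3|u|^2\,.
\end{equation}
The zero is simple in time unless $a\mu/b$ is stationary. In a standard matter era, for example, $a\mu/b\propto a^{-1/2}$.

The background equations give $\mu/3+\nu b+\dot b=sb$, so Eqs.~\eqref{eq:lin} become
\begin{equation}
\dot{\mathcal N}=-\nu\mathcal N-s(\Psi+bv)-\frac{3bc_s^2\lambda}{\mu}\Psi\,,\qquad \dot v=\frac{\nu\mu}{\mathcal D}\mathcal N+\left(\frac{3c_s^2\lambda}{\mu}-1\right)\Psi\,.
\end{equation}
At a simple zero $t_0$, set $\varrho=(\nu\mu/\dot{\mathcal D})(t_0)$ and $\tilde v=v-\varrho\,\mathcal N\ln|t-t_0|$. The linear system for $(\mathcal N,\tilde v)$ has coefficients of order at most $\ln^2|t-t_0|$, which are integrable. Thus $(\mathcal N,\tilde v)$ has a limit at $t_0$, and every limit is attained by exactly one solution. Since $\Phi=\Psi-\nu\mu\mathcal N/\mathcal D$, we obtain the following.

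\begin{result}\label{res:res}
Let $0<s<H$, $\mu>4sb$ and $\dd(a\mu/b)/\dd t\neq0$ at time $t_0$. For the wavenumber~\eqref{eq:res}, all linear solutions outside a one-dimensional subspace diverge at $t_0$, with $\Phi\sim-\varrho\,\mathcal N(t_0)/(t-t_0)$.
\end{result}

\subsection{Axial branch}

Here $y=0$ and $q\xi=-\zeta$, so that
\begin{equation}\label{eq:axsol}
\chi=-\frac{\lambda\Psi/H+\mu v}{2\lambda+\mu}\,.
\end{equation}
The evolution is regular. However, $\xi=-\zeta/q$ diverges as $u\to0$, and its contribution to Eq.~\eqref{eq:alg} stays finite.

The dipole $\lambda=0$ lies outside the range of harmonics used in Ref.~\cite{source}. In vacuum it is undetermined, even in the nonlinear theory. Take a vacuum background and any small function $\chi(t,x)$ with $D_iD_j\chi=-q^2\chi h_{ij}$. Such a function contains four arbitrary functions of time. Keep $h$ and $Z=qh$ unchanged, and set
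\begin{equation}\label{eq:stephani}
N=1+q^2\chi/H\,,\qquad N_i=\partial_i\chi\,.
\end{equation}
Then $K=Hh$ exactly, so all constraints hold. The trace-free part of $\lc G_{ij}$ vanishes, since $K_{ij}$, $G_{ij}$ and $D_iD_jN$ are pure traces. With $\mathcal G=3(H^2+q^2)$, the contracted Bianchi identity gives $\lc G_{ij}=-[\mathcal G+\dot{\mathcal G}/(3HN)]h_{ij}$. Since $F\mathcal G=\frac12(f-FT)$ in vacuum, Eq.~\eqref{eq:evol} reduces to $1/N$ times its background form, and so holds.

These metrics are Stephani universes~\cite{Stephani}. Where $\chi\neq0$ their effective pressure is inhomogeneous, so they are not FLRW. As $\chi$ can be switched on at any time, closed vacuum FLRW data do not determine the future metric. A related non-uniqueness of the tetrad in flat FLRW was found in Ref.~\cite{Ong}.

\subsection{Flat case}

For $q=s=0$ the pseudo-scalar $\xi$ drops out, and Eq.~\eqref{eq:vecsol} holds with $s=0$. This is the limit of the vector branch. It is not the limit of the axial branch, because Eq.~\eqref{eq:axsol} keeps its form as $u\to0$ at fixed $k$.

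To see the effect, take dust deep inside the horizon. As $\lambda\to\infty$, Eq.~\eqref{eq:vecsol} gives $\chi+y\to0$ and $\chi\to-\Psi/b$, whereas Eq.~\eqref{eq:axsol} gives $\chi\to-\Psi/(2H)$. In both cases $\dot\Psi=-(H+\nu)\Psi-\mu v/3$. The contrast $\delta_{\rm c}=-3\lambda\Psi/\mu$ then obeys $\dot\delta_{\rm c}=\lambda v$, and hence $\ddot\delta_{\rm c}+2H\dot\delta_{\rm c}=-\lambda\Phi=4\pi G_{\rm eff}\bar\rho\,\delta_{\rm c}$.

\begin{result}\label{res:vdvz}
In the subhorizon limit, the flat case and the vector branch have $\Phi=\Psi$ and $G_{\rm eff}=G/F$. The axial branch has, however small its curvature,
\begin{equation}
\frac\Phi\Psi=1+\frac12\frac{\dd\ln F}{\dd\ln a}\,,\qquad G_{\rm eff}=\frac GF\left(1+\frac12\frac{\dd\ln F}{\dd\ln a}\right).
\end{equation}
\end{result}

The flat values are the known ones~\cite{ZH}. The axial slip agrees with the large-$k$ limit of the screened Poisson equation in Ref.~\cite{source}, where the discontinuity was not noted. It resembles the discontinuity of massive gravity~\cite{vDVZ} and suggests a nonlinear scale that vanishes with $u$. We now determine that scale.

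\section{The strong coupling scale}\label{sec:strong}

\subsection{Vector branch}\label{ssec:strongvec}

We add a gravitational wave to the lump~\eqref{eq:lumpvec}. Let $\hat r$ be the unit radial vector and $Y$ a real spherical harmonic of degree $\ell\geq2$. Put $\Lambda=\ell(\ell+1)$, $\mathbf Y=r\,DY$ and $\mathbf S=\hat r\times\mathbf Y$, and consider the odd-parity perturbation
\begin{equation}\label{eq:gamma}
\gamma=g(r)\left(\hat r\otimes\mathbf S+\mathbf S\otimes\hat r\right),
\end{equation}
where $g$ is smooth with compact support in $r>0$.

By parity, $\gamma$ does not enter the linearized scalar constraints~\eqref{eq:Tcon} and~\eqref{eq:ham}. It contributes to Eq.~\eqref{eq:mom} a compactly supported multiple of $\mathbf S$. This is cancelled by taking $\delta K$ along the odd tangential tensor harmonic, whose divergence is a non-zero multiple of $\mathbf S$ for $\ell\geq2$. No matter perturbation is needed, and only the Lorentz equation can restrict $g$.

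For the lump we have $Z=iP$ and $M[P]=\diag(2\alpha,m,m)$, with $m=2\alpha+r\alpha'$. The sources in Eq.~\eqref{eq:linlor} are $\dv\gamma=Wr^{-3}(r^3g)'\,\mathbf S$ and $J[P]=r\alpha'g\,\mathbf Y$. The equation splits into
\begin{equation}\label{eq:UB}
\curl U+M[P]B=\tfrac12\dv\gamma\,,\qquad \curl B-M[P]U=-\tfrac12J[P]\,.
\end{equation}
By rotational symmetry and parity, the components $U=U_rY\hat r+(\xi/r)\mathbf Y$ and $B=(\beta/r)\mathbf S$ decouple from all others. Here $U_r$, $\xi$ and $\beta$ are functions of $r$, and
\begin{equation}
\curl U=\frac{W\xi'-U_r}{r}\,\mathbf S\,,\qquad \curl B=-\frac{\Lambda\beta}{r^2}Y\hat r-\frac{W\beta'}{r}\mathbf Y\,.
\end{equation}
The radial equation gives $\Lambda\beta=-2r^2\alpha U_r$. The other two are
\begin{equation}\label{eq:ode}
W\xi'=-\left(\frac{\Lambda}{2r^2\alpha}+\sigma m\right)\beta+\frac{W(r^3g)'}{2r^2}\,,\qquad W\beta'=-m\xi+\frac{r^2\alpha'g}{2}\,,\qquad W^2=1+\sigma r^2\alpha^2\,,
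\end{equation}
with $\sigma=1$. We keep $\sigma$ because the flat case leads to the same system with $\sigma=0$. Call a solution regular if $\xi$ is continuous and both $\xi$ and $U_r$ are bounded on bounded sets. For a regular solution, $\beta$ tends to zero at the origin and at every zero of $\alpha$.

If $\alpha$ has no zero, integrating outwards from vanishing data gives a smooth solution for every $g$. Suppose instead that $\alpha(0)\neq0$ and that the first two zeros $r_1<r_2$ of $\alpha$ are simple. Let $g$ be supported in $I$, where $I$ is $(0,r_1)$ or $(r_1,r_2)$. Let $(\xi_0,\beta_0)$ solve the homogeneous system on $I$. Differentiating the Wronskian and integrating once by parts gives
\begin{equation}\label{eq:wronski}
\big[\xi\beta_0-\beta\xi_0\big]_{\partial I}=\int_I g\left(\beta_0+\frac{r\alpha}{W}\xi_0\right)\dd r\,.
\end{equation}
We claim that $I$ and a non-zero $(\xi_0,\beta_0)$ can be chosen so that the left-hand side vanishes for every regular $(\xi,\beta)$. There are two cases.
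\begin{enumerate}
\item The homogeneous system has a non-zero regular solution on $(0,r_1)$. We take this solution and this interval. The boundary terms vanish because $\beta$ and $\beta_0$ do.
\item It has none. We take $I=(r_1,r_2)$. Then $(\xi,\beta)$ vanishes on $(0,r_1)$, and so $\xi(r_1)=0$. Just above $r_1$, the second equation in~\eqref{eq:ode} gives $|\beta(r)|\leq C(r-r_1)\sup_{[r_1,r]}|\xi|$. As the zero of $\alpha$ is simple, the first equation gives $\sup_{[r_1,r]}|\xi|\leq C'(r-r_1)\sup_{[r_1,r]}|\xi|$. Hence $(\xi,\beta)$ vanishes near $r_1$. If some non-zero homogeneous solution on $I$ is regular at $r_2$, we choose it. Otherwise $(\xi,\beta)$ also vanishes just below $r_2$, and any non-zero choice will do.
\end{enumerate}
The integral in Eq.~\eqref{eq:wronski} must therefore vanish.

This condition on $g$ is not empty. If $\beta_0=-r\alpha\xi_0/W$ held throughout $I$, the homogeneous equations would read
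\begin{equation}
W^2r\alpha\,\xi_0'=\left(\tfrac12\Lambda\alpha+\sigma mr^2\alpha^2\right)\xi_0\,,\qquad W^2r\alpha\,\xi_0'=\left(mW^2-(r\alpha)'\right)\xi_0\,.
\end{equation}
Their difference gives $(\Lambda-2)\alpha\xi_0=0$, which for $\ell\geq2$ forces $\xi_0=\beta_0=0$.

It remains to see when $\alpha=s(1+\Delta/\delta_*)$ has such zeros. It has none if $\sup|\delta|<|\delta_*|$. On the other hand, let $\Delta/\delta_*$ descend from zero to a minimum just below $-1$ and return to zero, crossing $-1$ transversally. Stretching this profile in $\ln r$ makes $\delta-\Delta=r\Delta'/3$ as small as we wish. This proves the following.

\begin{result}\label{res:vec}
For every $\delta_1>|\delta_*|$, the vector branch has a lump with $\sup|\delta|<\delta_1$ on which the field equations impose a non-trivial linear condition on $g$ for every harmonic with $\ell\geq2$. A wave~\eqref{eq:gamma} that violates it is not the first variation of any smooth family of solutions through these data. On lumps with $\sup|\delta|<|\delta_*|$ there is no such condition. Neither statement involves boundary conditions at infinity.
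\end{result}

\subsection{Axial branch}

Here the tetrad fails even without a wave. Choose a smooth function $w(r)$ with $w=cr$ near the origin, $w'>0$ for $r<r_0$, $w=1$ for $r\geq r_0$ and $rw'\leq1/2$. This is possible for a large constant $c$. The voids $\Delta=-\varepsilon\delta_*(1-w^2)$ have
\begin{equation}\label{eq:void}
z_\varepsilon=q\sqrt{1-\varepsilon+\varepsilon w^2}\,,\qquad \sup|\delta|=-\delta(0)=\varepsilon\delta_*\,.
\end{equation}
Their metric $h_\varepsilon$, extrinsic curvature and density depend only on $z_\varepsilon^2$ and remain smooth through $\varepsilon=1$. The tensor $Z_\varepsilon=\mathcal C[z_\varepsilon]$ does not, since $\tr Z_1=4qcr$ near the origin. We must exclude that another solution of the Lorentz equation, possibly without any symmetry, branches off before this point.

Fix $0\leq\varepsilon<1$. The eigenvalues of $M=M[Z_\varepsilon]$ are $2z_\varepsilon$ and $2z_\varepsilon+rz_\varepsilon'$. Since $0<z_\varepsilon\leq q$ and $0\leq rz_\varepsilon'\leq q/2$, we have $0<M\leq5q/2$. Moreover $h_\varepsilon\leq\bar h$, and the ratio of their volume elements is at least $\sqrt{1-q^2r_0^2}\geq\sqrt3/2$. A non-zero real solution of $\curl X=MX$, viewed as a one-form, therefore satisfies
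\begin{equation}\label{eq:helicity}
\int X\wedge\dd X=\int M^{-1}(\curl X,\curl X)\,\dd V_{h_\varepsilon}\geq\frac{\sqrt3}{5q}\|\dd X\|^2_{\bar h}>\frac1{3q}\|\dd X\|^2_{\bar h}\,,
\end{equation}
where $\|\cdot\|_{\bar h}$ is the $L^2$ norm of the round metric. On the round sphere, the non-zero eigenvalues of the curl are $\pm jq$ for integers $j\geq2$, each with multiplicity $j^2-1$. Any $X$ orthogonal to the three modes of eigenvalue $2q$ thus violates Eq.~\eqref{eq:helicity}. Hence $\curl X=MX$ has at most three independent solutions. By Eq.~\eqref{eq:curlE}, they are the parallel fields.

Following the idea of Ref.~\cite{FM}, consider the operator on symmetric tensors
\begin{equation}
\mathcal L_ZS=\left(2D_{[i}S_{j]}+2Z_{[i}\times S_{j]}\,,\ D\langle Z,S\rangle\right),
\end{equation}
with $Z=Z_\varepsilon$. Its principal symbol at a covector $\omega$ is injective: the first component forces $S\propto\omega\otimes\omega$, and $\langle Z,\omega\otimes\omega\rangle=M(\omega,\omega)>0$.

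Its kernel is trivial too. The connection is flat and the sphere is simply connected, so an element of the kernel has the form $S_i=D_iX+Z_i\times X$. Symmetry of $S$ is the equation $\curl X=MX$. Thus $X$ is parallel and $S=0$. The standard estimate for operators with injective symbol and trivial kernel on a compact manifold now gives
\begin{equation}\label{eq:estimate}
\|S\|_{H^1}\leq C\|\mathcal L_ZS\|_{L^2}\,.
\end{equation}
This estimate persists under $C^1$-small changes of $h$ and $Z$.

Suppose that $Z_\varepsilon+S$ solves the Lorentz equation for the same metric, with $S$ complex. Subtracting the two equations and their traces yields $\mathcal L_{Z_\varepsilon}S=-(S_i\times S_j,\frac12D\langle S,S\rangle)$. Thus $\|S\|_{H^1}\leq C'\|S\|_\infty\|S\|_{H^1}$, and $S=0$ if $\|S\|_\infty$ is small, locally uniformly in $\varepsilon$.

Now take any family of solutions that starts at $Z_0$ and is continuous in the supremum norm. The set of $\varepsilon\in[0,1)$ on which it equals $Z_\varepsilon$ is non-empty, open and closed. The family therefore tends to the non-differentiable tensor $Z_1$. Likewise, the injectivity of $\mathcal L_{Z_0}$ shows order by order that the only formal series solution is the Taylor series of $Z_\varepsilon$. At the origin this is the series of $q\sqrt{1-\varepsilon}\,\delta^i_j$.

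\begin{result}\label{res:ax}
For the void metrics $h_\varepsilon$, the perturbation series of $Z$ is unique, and its radius of convergence in the density contrast is exactly $\delta_*=2F|\Omega_K|/\Omega_{\rm m}$. No family of smooth solutions with these slice metrics and continuously varying $Z$ connects the background to the contrast $\delta_*$. No symmetry of the tetrad is assumed.
\end{result}

The metric perturbation is of order $q^2r_0^2$, and so can be arbitrarily small when the tetrad fails. By Sec.~\ref{ssec:lumps}, no lump fails at a smaller contrast.

The scale also has a meaning for perturbations of any shape. By Eqs.~\eqref{eq:flat} and~\eqref{eq:trace}, every solution satisfies $\mathcal L_QP=0$. Eq.~\eqref{eq:estimate} then shows that $P=0$ exactly whenever $(h,Q)$ is $C^1$-close to the axial background. For $P=0$ the constraints give
\begin{equation}
\langle Q,Q\rangle=R=\frac{\kappa^2}{F}(\rho-\rho_0)=6q^2\left(1+\frac{\delta}{\delta_*}\right).
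\end{equation}
As long as $\delta>-\delta_*$ we have $(\tr Q)^2>\tr Q^2$. Then $M[Q]$ is definite and the symbol of $\mathcal L_Q$ stays injective.

\subsection{Flat case}

Set $a=1$ on the slice, and consider a smooth family of solutions with $h_{ij}=\delta_{ij}+\varepsilon\gamma_{ij}+\ldots$ and $Z=\varepsilon(Q^{(1)}+iP^{(1)})+\ldots\,$. At first order, Eqs.~\eqref{eq:flat} and~\eqref{eq:trace} require
\begin{equation}\label{eq:flatdata}
P^{(1)}_{ij}=\partial_i\partial_jy\,,\qquad \partial_i\partial_j\gamma_{ij}=\partial^2\tr\gamma\,.
\end{equation}
Varying $D_iE=-Z_i\times E$ and using Eq.~\eqref{eq:linlor} gives
\begin{equation}\label{eq:flatU}
Q^{(1)}_{il}=-\partial_iU_l-\tfrac12\epsilon_{ljk}\partial_j\gamma_{ik}\,,\qquad \curl U=\tfrac12(\dv\gamma-\partial\tr\gamma)\,.
\end{equation}
Let $\mathcal E$ be the Fr\'echet space of Schwartz pairs $(y,\gamma)$ obeying the second condition in~\eqref{eq:flatdata}. Every such pair is valid data for the linear theory. Indeed, the other constraints hold for a fluid at rest with $\delta K^i{}_j=\partial^i\partial_jy$ and $\kappa^2\delta\rho=2FH\partial^2y$, and the Biot-Savart formula gives a $U$ with bounded gradient. Thus $y$ describes the density perturbation and $\gamma$ the gravitational waves. The gradient part of $U$ is the undetermined pseudo-scalar.

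The exact relation $\langle P,Q\rangle=0$ is empty at first order. At second order it gives $\langle P^{(1)},Q^{(1)}\rangle=0$ at every point, and no second-order field appears in it. Since $P^{(1)}$ is curl-free and $M[P^{(1)}]$ is divergence-free, this constraint can be written as
\begin{equation}\label{eq:second}
\dv\left(M[P^{(1)}]U-\tfrac12J[P^{(1)}]\right)=0\,.
\end{equation}
One might expect Eq.~\eqref{eq:second} to determine the pseudo-scalar. In general it has no solution.

Take a smooth, even, compactly supported $\alpha$ with $\alpha(0)\neq0$ whose first two positive zeros are simple. Let $y_0=-\int_r^\infty\tilde r\alpha(\tilde r)\,\dd\tilde r$, so that $P^{(1)}=\mathcal C[\alpha]$, and let $\gamma$ be given by Eq.~\eqref{eq:gamma}. Project $U$ on the harmonics as before and define $\beta=-2r^2\alpha U_r/\Lambda$. Eqs.~\eqref{eq:flatU} and~\eqref{eq:second} then become the system~\eqref{eq:ode} with $\sigma=0$, and a Lipschitz $U$ gives a regular solution. By Sec.~\ref{ssec:strongvec}, there is a compactly supported wave $\gamma_0$ for which no Lipschitz $U$ exists on a ball containing the support of $y_0$. The same holds for every non-zero multiple of $y_0$.

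This obstruction is generic. For an integer $j$, let $\mathcal E_j\subset\mathcal E$ consist of the pairs for which Eqs.~\eqref{eq:flatU} and~\eqref{eq:second} have a weak solution $U$ with Lipschitz constant at most $j$. Constant vectors drop out of both equations, so we may impose $U(0)=0$. The equations pass to locally uniform limits, and so $\mathcal E_j$ is closed by the Arzel\`a-Ascoli theorem.

The set $\mathcal E_j$ also has empty interior. Any $y$ can be approximated by a compactly supported function plus a small multiple of $y_0$, translated to a ball outside that support. For this new $y$, the tensors $\gamma$ that admit a Lipschitz solution on the ball form a linear subspace. It does not contain the translate of $\gamma_0$, so an arbitrarily small change of $\gamma$ leaves it. The union of the $\mathcal E_j$ is therefore meagre, and its complement is dense by Baire's theorem.

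\begin{result}\label{res:flat}
The linear perturbations $(y,\gamma)\in\mathcal E$ that are tangent to a smooth family of exact solutions with bounded $Q^{(1)}$ form a meagre set, even when the pseudo-scalar may be chosen freely. The compactly supported perturbation $(y_0,\gamma_0)$ is not tangent to any smooth family, whatever the boundary conditions.
\end{result}

In the terminology of Ref.~\cite{FiMa}, flat FLRW is linearization unstable. The obstruction pairs a density perturbation with a gravitational wave, so it cannot be seen in the scalar action studied in Ref.~\cite{Hu}.

\section{Conclusions}\label{sec:concl}

Strong coupling of FLRW solutions in $f(T)$ gravity had been inferred from the absence of expected modes at linear order~\cite{source,HHK}. We have derived it from the exact equations and found its amplitude, Eq.~\eqref{eq:scales}. The mechanism depends on the branch.
\begin{itemize}
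\item On the vector branch, density contrasts above $|\delta_*|\approx2f_T|\Omega_K|^{1/2}/\Omega_{\rm m}$ can impose infinitely many extra constraints on gravitational waves (Result~\ref{res:vec}). For one sign of the background torsion, the linear theory itself is singular (Result~\ref{res:res}).
\item On the axial branch, the tetrad of a void ceases to be smooth at the contrast $2f_T|\Omega_K|/\Omega_{\rm m}$ (Result~\ref{res:ax}). Linear growth does not approach the flat law as the curvature vanishes (Result~\ref{res:vdvz}). In vacuum, the metric is not determined by its initial data.
\item In the flat case, a generic decaying linear perturbation is obstructed at second order, however small its amplitude (Result~\ref{res:flat}).
\end{itemize}
For $|\Omega_K|=10^{-3}$, $\Omega_{\rm m}=0.3$ and $f_T\approx1$, the critical contrast is about $0.2$ in an open universe and $0.007$ in a closed one. Curvature of this size thus does not protect perturbation theory over the whole range $|\delta|<1$.

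The nonlinear obstructions use only the constraints, which every solution with timelike $\partial_\mu f_T$ must satisfy. We have not proved that data below the threshold can be evolved. On the vector branch the threshold is optimal only for spherical lumps and the waves~\eqref{eq:gamma}, and other configurations may fail earlier. In the flat case, genericity is meant in the sense of Baire. Whether the obstruction occurs almost surely for a statistically homogeneous Gaussian field is a natural next question.

\end{document}
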